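\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\piw}{\pi\mathrm{w}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\define}[1]{\textit{#1}}

\begin{document}

\title{\textbf{Telg\'arsky's conjecture and the generalized continuum
    hypothesis}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Telg\'arsky conjectured that for every $k$ there is a space on which
  the second player in the Banach--Mazur game has a winning
  $(k+1)$-tactic but no winning $k$-tactic. For regular spaces, the
  conjecture was known to fail under GCH together with a square
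  principle. We show that GCH alone refutes it: on every quasi-regular
  space, a winning strategy can then be replaced by a winning
  $3$-tactic. We derive this from a theorem of ZFC. If a quasi-regular
  space admits a winning strategy but no winning $3$-tactic, then it
  has an open subset of Souslin number $\kappa$ whose $\pi$-weight is
  greater than $\kappa$ and at most $2^{<\kappa}$.
\end{abstract}

\section{Introduction}\label{s1}

\noindent
A $k$-tactic in the Banach--Mazur game is a strategy that consults
only the last $k$ moves of the opponent. Debs~\cite{Debs} found a
completely regular space on which the second player has a winning
$2$-tactic but no winning $1$-tactic. Telg\'arsky~\cite[p.~236]{Tel}
conjectured that $(k+1)$-tactics and $k$-tactics can be separated in
this way for every $k$; see also \cite[Conjecture~2]{BJS}.

Brian, Dow, Milovich and Yengulalp~\cite{BDMY} proved that the
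conjecture fails for regular spaces if $\GCH$ and a weak form of
$\square$ hold. From these hypotheses they derive a principle
$\bigtriangledown$, which supplies the $\pi$-bases needed for a coding
argument of Galvin. Without a square principle, they obtain
$\bigtriangledown$ for posets of size less than $\aleph_\omega$. Brian,
Dow and Shelah~\cite{BDS} then showed, starting from a huge cardinal,
that $\bigtriangledown$ can fail in a model of $\GCH$. This left open
whether $\GCH$ itself refutes the conjecture for regular spaces. We
prove that it does, by a coding argument that needs no instance of
$\bigtriangledown$ beyond an elementary one.

The paper is arranged as follows. In Section~\ref{s2}, we fix
terminology and reduce the problem to spaces whose cardinal invariants
are the same on all open subsets. In Section~\ref{s3}, we prove in ZFC
that a quasi-regular space of infinite Souslin number $\kappa$ has a
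$\pi$-base in which each member lies inside at most $2^{<\kappa}$
others. In Section~\ref{s4}, we turn winning strategies into tactics.
For this we code partial plays by open sets. Our proof of
Theorem~\ref{two} uses the conditions of Mummert and Stephan~\cite{MS}, each
of which consists of an open set and a finite list of partial plays.
Section~\ref{s5} contains the main theorem, together with its
consequences under $\GCH$ and CH. In Section~\ref{s6}, we show that
under $\GCH$ two moves suffice unless some open set has as its
$\pi$-weight the successor of a singular cardinal of small cofinality.
We do not know whether the third move is ever needed in that case.

\section{Tactics and uniform spaces}\label{s2}

\noindent
This section collects the definitions we need and two elementary
reductions. All spaces are nonempty, and no separation axiom is
assumed unless it is stated.

In the \define{Banach--Mazur game} on a space $X$, players~I and~II
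alternately choose nonempty open sets
\[
U_0 \supseteq V_0 \supseteq U_1 \supseteq V_1 \supseteq \cdots,
\]
with player~I choosing $U_n$ and player~II choosing $V_n$ at stage
$n$. Player~II wins if $\bigcap_n U_n \neq \varnothing$. We regard a
strategy for player~II as a function of the moves made so far by
player~I. A \define{$k$-tactic} is a strategy given by a function $t$
on sequences of length at most $k$, through the rule
\[
V_n = t(U_m, \ldots, U_n), \qquad m = \max(0, n-k+1).
\]
All strategies and tactics below are for player~II. A winning
$k$-tactic yields a winning $(k+1)$-tactic, and a winning strategy on
$X$ restricts to a winning strategy on each nonempty open subspace.

A \define{$\pi$-base} is a family of nonempty open sets such that
every nonempty open set includes one of them.

\begin{lemma}\label{local}
  Suppose that the open subspaces of $X$ that admit a winning
  $k$-tactic form a $\pi$-base. Then $X$ admits a winning $k$-tactic.
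\end{lemma}

\begin{proof}
  Take a maximal disjoint family of such subspaces and well-order it.
  Its union is dense. Fix a winning $k$-tactic $t_C$ on each member
  $C$, and put
  \[
  t(U_m,\ldots,U_n) = t_C(U_m \cap C, \ldots, U_n \cap C),
  \]
  where $C$ is the first member that meets $U_n$. In a play following
  $t$, the set $V_0$ lies inside the member $C$ selected at stage $0$,
  so the same $C$ is selected at every stage. The sets $U_n \cap C$ are
  then the moves of player~I in a play following $t_C$, and they have a
  common point.
\end{proof}

\noindent
A space is \define{quasi-regular} if every nonempty open set includes
the closure of a nonempty open set. Regular spaces are quasi-regular,
as are open subspaces of quasi-regular spaces. In a quasi-regular
space the nonempty regular open sets form a $\pi$-base.

The \define{$\pi$-weight} $\piw(X)$ is the least cardinality of a
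$\pi$-base. The \define{Souslin number} $S(X)$ is the least cardinal
$\kappa$ such that $X$ has no family of $\kappa$ pairwise disjoint
nonempty open sets. By a theorem of Erd\H{o}s and Tarski~\cite{ET}, if
$S(X)$ is infinite then it is regular and uncountable. We write
$\nu^{<\kappa}$ for the supremum of the cardinals $\nu^\theta$ with
$\theta < \kappa$. We will use the standard identity
\begin{equation}\label{arith}
  (2^{<\kappa})^{<\kappa} = 2^{<\kappa},
\end{equation}
which holds for every regular infinite $\kappa$.

We call a space $X$ \define{uniform} if $S(U) = S(X)$ and
$\piw(U) = \piw(X)$ for every nonempty open $U \subseteq X$.

\begin{lemma}\label{uniform}
  \begin{enumerate}
  \item In any space, the uniform open subspaces form a $\pi$-base.
  \item A uniform quasi-regular space with finite Souslin number has
    only one nonempty open set.
  \end{enumerate}
\end{lemma}

\begin{proof}
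  Neither $S$ nor $\piw$ increases on passing to an open subspace. For
  (1), shrink a given open set to minimize $S$, and then shrink it
  again to minimize $\piw$.

  For (2), suppose that $S(X) = n \geq 3$. Then $X$ has two disjoint
  nonempty open sets, each including $n-1$ pairwise disjoint nonempty
  open sets. This is impossible because $2n-2 \geq n$. Thus $S(X) = 2$,
  and every nonempty open set is dense. By quasi-regularity, every such
  set equals $X$.
\end{proof}

\section{Small $\pi$-bases}\label{s3}

\noindent
In this section, we construct $\pi$-bases in which each open set has
few supersets. For a family $E$ of open sets and a nonempty open set
$U$, we write
\[
E(U) = \{ e \in E \mid U \subseteq e \}.
\]
By \cite{BDMY}, the principle $\bigtriangledown$ is equivalent to the
statement that every quasi-regular Hausdorff space $X$ has a
$\pi$-base $D$ with $|D(U)| < S(X)$ for all nonempty open $U$. We
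first show that this bound can always be achieved by a family which
generates a $\pi$-base under infinite intersections.

For a family $A$ of open subsets of $X$, let $m(A)$ be the interior of
$\bigcap A$, with $m(\varnothing) = X$. The disjoint family in the
next proof is obtained as in the chain condition lemma of
\cite[Section~3]{BDMY}.

\begin{lemma}\label{generators}
  Let $X$ be quasi-regular and let $\kappa = S(X)$ be infinite. There
  is a family $E$ of nonempty open sets, with $X \in E$, that has the
  following properties.
  \begin{enumerate}
  \item $|E(U)| < \kappa$ for every nonempty open set $U$.
  \item The nonempty sets of the form $m(A)$, with $A \subseteq E$,
    form a $\pi$-base.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose nonempty regular open sets $e_\alpha$ by transfinite
  recursion, for as long as possible, subject to one requirement:
  $e_\alpha$ includes no nonempty set $m(A)$ with
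  $A \subseteq \{ e_\beta \mid \beta < \alpha\}$. Since
  $e_\beta = m(\{e_\beta\})$, no set is chosen twice, and so the
  recursion stops. Let $E$ consist of $X$ and the chosen sets. Because
  no further choice is possible, every nonempty regular open set
  includes a nonempty $m(A)$ with $A \subseteq E$. This proves (2).

  If (1) fails for $U$, there is an increasing sequence
  $\langle \alpha_\xi \mid \xi < \kappa \rangle$ with
  $U \subseteq e_{\alpha_\xi}$ for all $\xi$. Put
  \[
  G_\xi = m(\{ e_{\alpha_\eta} \mid \eta < \xi \}), \qquad
  H_\xi = G_\xi \setminus \overline{e_{\alpha_\xi}}.
  \]
  The open set $G_\xi$ includes $U$, so it is nonempty. By the
  requirement on $e_{\alpha_\xi}$, it is not a subset of
  $e_{\alpha_\xi}$. As $e_{\alpha_\xi}$ is the interior of its closure,
  the open set $H_\xi$ is nonempty. If $\xi < \zeta$ then
  $H_\zeta \subseteq G_\zeta \subseteq e_{\alpha_\xi}$, so $H_\zeta$ is
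  disjoint from $H_\xi$. We have found $\kappa$ pairwise disjoint
  nonempty open sets, a contradiction.
\end{proof}

\begin{theorem}\label{pibase}
  Let $X$, $\kappa$ and $E$ be as in Lemma~\ref{generators}, and let
  $D$ be the $\pi$-base in part (2) of that lemma. The following hold
  for every nonempty open set $U$.
  \begin{enumerate}
  \item $|D(U)| \leq 2^{<\kappa}$.
  \item If $\nu \geq 2$ and $U$ meets at most $\nu$ members of $E$,
    then $\piw(U) \leq \nu^{<\kappa}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $U \subseteq m(A)$ with $A \subseteq E$, then $A \subseteq E(U)$.
  Thus $|D(U)| \leq 2^{|E(U)|} \leq 2^{<\kappa}$.

  For (2), note that the members of $D$ included in $U$ form a
  $\pi$-base of $U$. Let $m(A)$ be one of them. Each member of $A$
  includes $m(A)$ and hence meets $U$. Moreover $|A| < \kappa$, because
  $A \subseteq E(m(A))$. There are at most $\nu^{<\kappa}$ such
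  families $A$.
\end{proof}

\noindent
Under $\GCH$, part (1) gives $|D(U)| \leq S(X)$, whereas
$\bigtriangledown$ asks for strict inequality. Thus $\GCH$ allows
$\bigtriangledown$ to fail by one cardinal at most. By \cite{BDS}, it
is consistent relative to a huge cardinal that this happens.

The strict inequality does hold for many values of the $\pi$-weight.
Case (1) of the next theorem is well known; see \cite{BDMY}
and~\cite{SO1}.

\begin{theorem}\label{strict}
  Let $X$ be uniform and quasi-regular, let $\kappa = S(X)$ be
  infinite, and let $\theta = \piw(X)$. Suppose that one of the
  following holds.
  \begin{enumerate}
  \item $\theta \leq \kappa$.
  \item $\nu^{<\kappa} < \theta$ for every cardinal $\nu < \theta$.
  \end{enumerate}
  Then $X$ has a $\pi$-base $D$ such that $|D(U)| < \kappa$ for every
  nonempty open set~$U$.
\end{theorem}

\begin{proof}
  Let $\{ d_\alpha \mid \alpha < \theta \}$ be a $\pi$-base. Note that
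  $\theta$ is infinite, since $\kappa$ is.

  In case (1), let $D$ consist of those $d_\alpha$ that include no
  $d_\beta$ with $\beta < \alpha$. Given $U$, take the least $\alpha$
  with $d_\alpha \subseteq U$. Then $d_\alpha \in D$, so $D$ is a
  $\pi$-base. Every member of $D(U)$ includes $d_\alpha$, and so has
  the form $d_\gamma$ with $\gamma \leq \alpha$. Thus
  $|D(U)| < \kappa$.

  In case (2), take $E$ from Lemma~\ref{generators}. By uniformity and
  Theorem~\ref{pibase}(2), every nonempty open set meets at least
  $\theta$ members of $E$. We may therefore choose distinct sets
  $f_\alpha \in E$, for $\alpha < \theta$, such that $f_\alpha$ meets
  $d_\alpha$. The sets $d_\alpha \cap f_\alpha$ form a $\pi$-base $D$,
  and $|D(U)| \leq |E(U)| < \kappa$.
\end{proof}

\section{Conditions and coding}\label{s4}

\noindent
We now give two ways of converting a winning strategy into a tactic.
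Throughout this section, $X$ is an arbitrary space, $\sigma$ is a
winning strategy on $X$, and $D$ is a $\pi$-base. For each nonempty
open set $U$, we fix a set $\phi(U) \in D$ with $\phi(U) \subseteq U$.

A \define{partial play} is a finite sequence
$\rho = \langle d_0, \ldots, d_{j-1} \rangle$ of members of $D$ that
player~I can legally play against $\sigma$. We write $\sigma(\rho)$ for
the last reply of player~II, with $\sigma(\langle\rangle) = X$. A
\define{condition} is a pair $c = \langle p, L \rangle$ satisfying the
following requirements.
\begin{enumerate}
\item The set $p$ belongs to $D$. We say that $c$ is a condition
  \define{at} $p$.
\item The set $L$ is a nonempty finite set of partial plays.
\item $p \subseteq \sigma(\rho)$ for every $\rho \in L$.
\end{enumerate}
These are a Banach--Mazur version of the conditions that Mummert and
Stephan~\cite[Section~5]{MS} used to represent strong Choquet spaces by
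maximal filters. By requirement (3), every entry of a partial play in
$L$ belongs to $D(p)$. Hence there are at most $|D(p)| + \aleph_0$
conditions at $p$.

Given a condition $c = \langle p, L\rangle$ and a nonempty open set
$A \subseteq p$, player~II can advance all the plays in $L$ with a
single move inside $A$. List $L$ as $\rho_1, \ldots, \rho_r$, in an
order fixed in advance, and put
\[
W_0 = A, \qquad
\rho_i' = \rho_i \smallfrown \langle \phi(W_{i-1}) \rangle, \qquad
W_i = \sigma(\rho_i').
\]
Each $\rho'_i$ is a partial play, because
$W_{i-1} \subseteq p \subseteq \sigma(\rho_i)$. We define
\[
V(c,A) = W_r, \qquad L(c,A) = \{ \rho_1', \ldots, \rho_r' \}.
\]
Then $V(c,A) \subseteq A$, and $V(c,A) \subseteq \sigma(\rho)$ for
every $\rho \in L(c,A)$.

\begin{lemma}\label{thread}
  Let $U_0, V_0, U_1, V_1, \ldots$ be a play of the game. Suppose that
  there are conditions $c_n = \langle p_n, L_n \rangle$ and nonempty
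  open sets $A_n \subseteq p_n \subseteq U_n$ such that
  $L(c_n,A_n) \subseteq L_{n+1}$ for all $n$. Then player~II wins this
  play.
\end{lemma}

\begin{proof}
  Start with any member of $L_0$. Each member of $L_n$ has an extension
  in $L_{n+1}$ by one move, and that move is a subset of $U_n$. We thus
  obtain an infinite play following $\sigma$ in which, for every $n$,
  some move of player~I is a subset of $U_n$. The moves of this play
  have a common point, which lies in $\bigcap_n U_n$.
\end{proof}

\noindent
It remains to choose the sets $A_n$ so that player~II can reconstruct
$c_n$ from the last few moves. The method of Debs and Galvin (see
\cite[Section~2]{BDMY}) assigns pairwise disjoint subsets of $p$ to
the possible histories at $p$. Under $\GCH$, the $\pi$-base of
Theorem~\ref{pibase} may have one cardinal too many histories for this.
We therefore spread the coding over two stages. At the first stage,
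player~II names the current condition by moving inside a member of a
family $E$. The reply of player~I lies inside only a few members of
$E$, and at the second stage player~II uses disjoint sets to record
which of them was meant.

\begin{theorem}\label{three}
  Suppose that $E$ is a family of open sets with $X \in E$, that
  $\lambda$ is an infinite cardinal, and that the following hold.
  \begin{enumerate}
  \item $|D(p)| \leq \lambda$ and $|E(p)| \leq \lambda$ for every
    $p \in D$.
  \item Every $p \in D$ includes $|E(p)|$ pairwise disjoint nonempty
    open sets.
  \item Every nonempty open set meets at least $\lambda$ members of
    $E$.
  \end{enumerate}
  Then $X$ admits a winning $3$-tactic.
\end{theorem}

\begin{proof}
  For each $p \in D$, use (2) to fix pairwise disjoint nonempty open
  sets $a(p,e) \subseteq p$, indexed by $e \in E(p)$. A \define{state at
    $p$} is a pair $s = \langle c, e \rangle$, where $c$ is a condition
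  at $p$ and $e \in E(p)$. By (1), there are at most $\lambda$ states at
  $p$. Using (3), in a recursion of length at most $\lambda$ for each
  $p$, we assign to every state $s = \langle c, e\rangle$ at $p$ a set
  $\code(s) \in E$ so that
  \begin{itemize}
  \item $\code(s)$ meets $a(p,e)$;
  \item distinct states at $p$ have distinct codes.
  \end{itemize}
  For such a state we put
  \[
  A(s) = a(p,e) \cap \code(s), \qquad V(s) = V(c, A(s)).
  \]
  If $q \in D$ and $q \subseteq V(s)$, we define
  \[
  s[q] = \bigl\langle \langle q, L(c,A(s)) \rangle, \code(s)
  \bigr\rangle.
  \]
  This is a state at $q$. Indeed, $q \subseteq \sigma(\rho)$ for every
  $\rho \in L(c,A(s))$, and $q \subseteq A(s) \subseteq \code(s)$.

  We first describe a strategy with full memory. When player~I plays
  $U_n$, let $p_n = \phi(U_n)$. Player~II forms the states
  \[
  s_0 = \bigl\langle \langle p_0, \{ \langle\rangle \} \rangle, X
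  \bigr\rangle, \qquad
  s_n = s_{n-1}[p_n] \quad (n \geq 1),
  \]
  and replies with $V_n = V(s_n)$. The states are defined because
  $p_n \subseteq U_n \subseteq V(s_{n-1})$, and the reply is legal
  because $V(s_n) \subseteq p_n$. Lemma~\ref{thread}, applied with
  $A_n = A(s_n)$, shows that this strategy is winning.

  We claim that it is a $3$-tactic. At stages $0$ and $1$, all the moves
  of player~I are visible. Let $n \geq 2$, and suppose that
  $U_{n-2}$, $U_{n-1}$ and $U_n$ are given. They determine $p_{n-2}$,
  $p_{n-1}$ and $p_n$. The second coordinate of $s_{n-1}$ is
  $\code(s_{n-2})$, and therefore
  \[
  p_n \subseteq V(s_{n-1}) \subseteq A(s_{n-1}) \subseteq
  a\bigl(p_{n-1}, \code(s_{n-2})\bigr).
  \]
  Since the sets $a(p_{n-1},e)$ are pairwise disjoint,
  $\code(s_{n-2})$ is the unique $e \in E(p_{n-1})$ with
  $p_n \subseteq a(p_{n-1},e)$. In turn, $s_{n-2}$ is the unique state
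  at $p_{n-2}$ with this code. Finally,
  \[
  V_n = V\bigl(s_{n-2}[p_{n-1}][p_n]\bigr).
  \]
  This computation uses neither $n$ nor any earlier move. On a triple
  for which it is undefined, we let the tactic return the last set of
  the triple.
\end{proof}

\noindent
An indexed family of nonempty open sets is \define{open-finite} if no
nonempty open set is included in infinitely many of its members. Every
disjoint family is open-finite. The next theorem is due to Galvin in
the case of disjoint families (see \cite[Section~2]{BDMY}), and the
extension to open-finite families is due to Soyarslan and
\"Onal~\cite{SO2}. We include a proof, since conditions make it short.

\begin{theorem}\label{two}
  Suppose that every $p \in D$ includes an open-finite family of
  cardinality $|D(p)| + \aleph_0$. Then $X$ admits a winning
  $2$-tactic.
\end{theorem}

\begin{proof}
  For each $p \in D$, choose an open-finite family of sets
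  $A(c) \subseteq p$ indexed by the conditions $c$ at $p$. Write $V(c)$
  for $V(c,A(c))$. For $p,q \in D$, let $M(p,q)$ consist of the empty
  play and the members of all the sets $L(c,A(c))$ such that $c$ is a
  condition at $p$ and $q \subseteq V(c)$. There are only finitely many
  such $c$, because $V(c) \subseteq A(c)$. Thus
  $\langle q, M(p,q)\rangle$ is a condition.

  With $p_n = \phi(U_n)$, player~II replies $V_n = V(c_n)$, where
  \[
  c_0 = \langle p_0, \{ \langle\rangle \} \rangle, \qquad
  c_{n+1} = \langle p_{n+1}, M(p_n,p_{n+1}) \rangle.
  \]
  This is a $2$-tactic. In any play following it we have
  $p_{n+1} \subseteq V(c_n)$, and hence
  $L(c_n,A(c_n)) \subseteq M(p_n,p_{n+1})$. Player~II wins by
  Lemma~\ref{thread}.
\end{proof}

\begin{corollary}\label{cortwo}
  If a space satisfies the hypotheses of Theorem~\ref{strict} and admits
  a winning strategy, then it admits a winning $2$-tactic.
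\end{corollary}

\begin{proof}
  Let $\kappa$ and $D$ be as in Theorem~\ref{strict}. Since $\kappa$ is
  uncountable, $|D(p)| + \aleph_0 < \kappa$ for each $p \in D$. By
  uniformity, $p$ includes a disjoint family of this cardinality. Now
  apply Theorem~\ref{two}.
\end{proof}

\section{Three moves suffice}\label{s5}

\noindent
We can now prove the main theorem. It is a theorem of ZFC, and it
locates every quasi-regular space that requires more than three moves
of memory.

\begin{theorem}\label{main}
  Suppose that a quasi-regular space $X$ admits a winning strategy but
  no winning $3$-tactic. Then $X$ has a uniform open subspace $U$ such
  that $S(U)$ is infinite and
  \[
  S(U) < \piw(U) \leq 2^{<S(U)}.
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{local}, there is a nonempty open set none of whose
  nonempty open subsets admits a winning $3$-tactic. By
  Lemma~\ref{uniform}(1), we may choose a uniform open subset $U$ of
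  it. The space $U$ is quasi-regular and admits a winning strategy. Let
  $\kappa = S(U)$ and $\lambda = 2^{<\kappa}$.

  If $\kappa$ were finite, player~II would win every play on $U$, by
  Lemma~\ref{uniform}(2). Thus $\kappa$ is infinite, and hence regular.
  If $\piw(U) \leq \kappa$, then $U$ would admit a winning $2$-tactic by
  Corollary~\ref{cortwo}. Thus $\kappa < \piw(U)$.

  Suppose, finally, that $\piw(U) > \lambda$. Let $E$ and $D$ be the
  families given by Lemma~\ref{generators} and Theorem~\ref{pibase} for
  the space $U$. We check the hypotheses of Theorem~\ref{three}. For
  $p \in D$ we have $|D(p)| \leq \lambda$ and
  $|E(p)| < \kappa \leq \lambda$, which gives (1). Hypothesis (2) holds
  because $|E(p)| < \kappa = S(p)$. If some nonempty open
  $W \subseteq U$ met at most $\lambda$ members of $E$, then uniformity,
  Theorem~\ref{pibase}(2) and identity~(\ref{arith}) would give
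  \[
  \piw(U) = \piw(W) \leq \lambda^{<\kappa} = \lambda.
  \]
  So (3) holds as well. Theorem~\ref{three} now provides a winning
  $3$-tactic on $U$, contrary to the choice of $U$.
\end{proof}

\begin{corollary}\label{gch}
  Assume $\GCH$. Every quasi-regular space that admits a winning
  strategy admits a winning $3$-tactic. In particular, Telg\'arsky's
  conjecture fails for regular spaces: if $k \geq 3$, there is no
  regular space with a winning $(k+1)$-tactic and no winning
  $k$-tactic.
\end{corollary}

\begin{proof}
  Under $\GCH$ we have $2^{<\kappa} = \kappa$ for every infinite
  $\kappa$. The inequalities in Theorem~\ref{main} therefore cannot
  hold.
\end{proof}

\noindent
Only the values of $2^{<\kappa}$ for $\kappa \leq S(X)$ matter here.
For spaces with the countable chain condition, the result takes the
following form, with no bound on the size of the space.

\begin{corollary}
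  Let $X$ be a quasi-regular space with the countable chain condition
  that admits a winning strategy. Then $X$ admits a winning $3$-tactic
  in each of the following cases.
  \begin{enumerate}
  \item The continuum hypothesis holds.
  \item Every nonempty open subset of $X$ has $\pi$-weight greater than
    $2^{\aleph_0}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The set $U$ of Theorem~\ref{main} would have $S(U) = \aleph_1$, and so
  would satisfy $\aleph_1 < \piw(U) \leq 2^{\aleph_0}$.
\end{proof}

\section{When two moves suffice}\label{s6}

\noindent
With a square principle added to $\GCH$, the theorem of \cite{BDMY}
gives a $2$-tactic, where Corollary~\ref{gch} gives a $3$-tactic. In
this section, we show that under $\GCH$ the difference can arise only
in one situation. We begin with another result of ZFC.

\begin{theorem}\label{openfinite}
  Let $X$ be quasi-regular, with $\kappa = S(X)$ infinite, and suppose
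  that every nonempty open set includes an open-finite family of
  cardinality $2^{<\kappa}$. If $X$ admits a winning strategy, then it
  admits a winning $2$-tactic.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{two} to the $\pi$-base of Theorem~\ref{pibase}.
\end{proof}

\begin{example}
  Let $X$ be a quasi-regular space whose regular open algebra is the
  measure algebra of $\{0,1\}^\theta$, where
  $\theta \geq 2^{\aleph_0}$. If $X$ admits a winning strategy, then it
  admits a winning $2$-tactic.
\end{example}

\begin{proof}
  Here $S(X) = \aleph_1$. A nonzero element $p$ of the algebra depends
  on only countably many coordinates. For each other coordinate $i$, let
  $p_i$ be the part of $p$ on which coordinate $i$ is $0$. The elements
  $p_i$ are nonzero, and any infinitely many of them have infimum zero.
  They therefore form an open-finite family of cardinality $\theta$, and
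  Theorem~\ref{openfinite} applies.
\end{proof}

\begin{theorem}\label{exception}
  Assume $\GCH$. Suppose that a quasi-regular space $X$ admits a winning
  strategy but no winning $2$-tactic. Then $X$ has a uniform open
  subspace $U$ with the following properties.
  \begin{enumerate}
  \item $\piw(U) = \mu^+$ for a cardinal $\mu$ with
    $\cf(\mu) < S(U) < \mu$.
  \item $U$ includes no open-finite family of cardinality $S(U)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  As in the proof of Theorem~\ref{main}, there is a uniform open set
  $W$, with $\kappa = S(W)$ infinite, none of whose nonempty open
  subsets admits a winning $2$-tactic. Since $2^{<\kappa} = \kappa$,
  Theorem~\ref{openfinite} gives a nonempty open set $U \subseteq W$
  that satisfies (2). This set is also uniform.

  Let $\theta = \piw(U)$. By Corollary~\ref{cortwo}, both cases of
  Theorem~\ref{strict} fail for $U$. Thus $\theta > \kappa$, and there
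  is a cardinal $\mu < \theta$ with $\mu^{<\kappa} \geq \theta$. Since
  $\kappa^{<\kappa} = \kappa$, we have $\mu > \kappa$. Under $\GCH$, the
  cardinal $\mu^{<\kappa}$ is then $\mu$ if $\cf(\mu) \geq \kappa$, and
  $\mu^+$ otherwise. It follows that $\cf(\mu) < \kappa$ and
  $\theta = \mu^+$.
\end{proof}

\noindent
By \cite{BDMY}, a regular space as in Theorem~\ref{exception} cannot
exist if $\square$ also holds. We have not been able to exclude it
from $\GCH$ alone.

\begin{question}
  Does $\GCH$ imply that every regular space with a winning strategy has
  a winning $2$-tactic?
\end{question}

\noindent
The results of Section~\ref{s4} on coding, Theorems~\ref{three}
and~\ref{two}, use no separation axioms, but Lemma~\ref{generators}
needs a $\pi$-base of regular open sets. Our argument therefore leaves
the following open.

\begin{question}
  Does Corollary~\ref{gch} hold for all Hausdorff spaces?
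\end{question}

\end{document}
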